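# The covering radius of the Leech lattice and other lattices

Claude

*Autonomous unpublished manuscript*

**Contents.**

- Notation.
- Introduction.
- 0\. Quoted results
- 1\. Half lattice vectors
- 2\. Lattices with a frame
- 3\. Lattices without a frame
- References

## Notation.

- $L$: A lattice in Euclidean space $\mathbf R^n$. It need not be integral or rational.
- $x^2$: The norm $(x,x)$ of a vector $x$.
- $\mu$: The covering radius of $L$.
- $\gamma(L)$: The covering radius of $L$ divided by its packing radius. It does not depend on the scale.
- $\Lambda$: The Leech lattice.
- $D_n$: The vectors of $\mathbf Z^n$ with even coordinate sum. $D_2$ is a square lattice.

## Introduction.

The Leech lattice has packing radius 1 and covering radius $\sqrt2$. Conway, Parker and Sloane [C-P-S] proved this by finding all the deep holes. Borcherds [B, 2.5] deduced it from the fact that $\Lambda$ is an even unimodular 24-dimensional lattice with no roots, and showed that the other Niemeier lattices have larger covering radius. In this paper we compare the value $\gamma(\Lambda)=\sqrt2$ with the values for arbitrary lattices, making no assumption about integrality or determinant.

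Chapters 1 and 2 extend the covering radius theorem to a sharp inequality and find all the cases of equality.

**Theorem A.** *Let $L$ be any lattice of dimension $n\le24$, and suppose that at least one of the following holds.*

1. *Some vector of $L$ has twice the minimum norm.*
2. *The Voronoi cell of $L$ has fewer facets than the largest possible number $2(2^n-1)$.*

*Then $\gamma(L)\ge\sqrt2$. Equality holds if and only if $L$ is similar to $D_2$, $D_3$, $D_4$, $E_8$ or $\Lambda$.*

The inequality is elementary, and we quote the covering radius theorem for the fact that $\Lambda$ attains it. The new part is that only these five lattices do. Condition (1) holds, for example, if $L$ has two orthogonal minimal vectors. The dimensions 8 and 24 appear as the two roots of a quadratic polynomial (2.2.1).

Chapter 3 gives a bound with no extra hypothesis.

**Theorem B.** *Every lattice $L$ of dimension $n\ge4$ satisfies*
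$$\gamma(L)^2\ge 2-\frac{2}{\bigl(\sqrt{n-1}+\sqrt{2(n-2)/3}\bigr)^2}.$$
*In particular $\gamma(L)>1.4046$ for $n=24$, so $\gamma(\Lambda)$ is within 0.7% of the least value for any 24-dimensional lattice.*

The least value of $\gamma$ over lattices is known only for $n\le6$; the case $n=6$ is due to Ahrend and Schürmann [A-S]. See [Z] for a survey. In dimension 24, Schürmann and Vallentin [S-V] proved that $\Lambda$ is a local minimum. Theorem A does not assume that $L$ is near $\Lambda$.

The standard lower bound is Ryshkov's $\gamma^2\ge2-2/(n+1)$ [R], which holds for all point sets. For lattices Theorem B replaces $n+1$ by about $3.3n$. In dimension 24 Ryshkov's bound is about 1.386. The best earlier bound we know there is about 1.400, obtained by combining the covering bound of [C-F-R] with the packing theorem of [C-K].

One would like to prove $\gamma(L)\ge\sqrt2$ for every 24-dimensional lattice. We have not done this, and 3.3 describes what remains.

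Two ideas are borrowed. The passage from an orthogonal frame to the Golay code follows Conway [C], who obtained his frame by counting vectors in an even unimodular lattice. Averaging a polynomial in the inner product is the method of Delsarte, Goethals and Seidel [D-G-S].

## Chapter 0. Quoted results.

**0.1.** The lattices $D_2$, $D_3$, $D_4$ and $E_8$ have minimum norm 2 and covering radius 1 [C-S, Chapter 4]. So does $\Lambda/\sqrt2$, by [C-P-S] or [B, 2.5]. All five contain vectors of norm 4.

**0.2.** (Voronoi; see [C-S, Chapter 21].) A nonzero vector $v$ of $L$ defines a facet of the Voronoi cell if and only if $\pm v$ are the only shortest vectors of $v+2L$.

**0.3.** (Cohn and Kumar [C-K].) A lattice in $\mathbf R^{24}$ with minimum norm 4 and covolume at most 1 is isometric to $\Lambda$.

## Chapter 1. Half lattice vectors.

We show that a small covering radius forces certain cosets of $L$ to contain an orthonormal basis.

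**Notation.** From now on $L$ is scaled to have minimum norm 2, so that $\gamma(L)=\sqrt2\mu$. For $y$ in $\frac12L$ we put $a(y)=y^2-1$. A *frame* is a set $\{\pm e_1,\dots,\pm e_n\}$, with the $e_i$ orthonormal, that lies in one coset of $L$ in $\frac12L$.

**Lemma 1.1.** *If $y$ and $y'$ are in the same coset of $L$ in $\frac12L$ and $y\ne\pm y'$, then*
$$2|(y,y')|\le a(y)+a(y').$$
*In particular $a(y)+a(y')\ge0$.*

Proof. Both $y+y'$ and $y-y'$ are nonzero vectors of $L$, so both have norm at least 2. Q.E.D.

**Lemma 1.2.** *Suppose that $\frac12L$ contains a unit vector $e$. Then $\mu\ge1$. If $\mu=1$ then the unit vectors of $e+L$ form a frame.*

Proof. By 1.1 every vector of $e+L$ has norm at least 1. So $0$ is at distance 1 from this translate of $L$, and $\mu\ge1$.

By 1.1 again, any two unit vectors of $e+L$ are equal, opposite or orthogonal. Suppose they do not span $\mathbf R^n$, and let $z$ be a small nonzero vector orthogonal to all of them. Then $z$ is at distance $\sqrt{1+z^2}>1$ from each of them. As $e+L$ is discrete, $z$ is also at distance greater than 1 from all its other points. Hence $\mu>1$. Q.E.D.

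**Lemma 1.3.** *Suppose that $\mu\le1$ and $L$ has no vector of norm 4. Then each nonzero class of $L/2L$ has exactly two vectors of norm less than 4, and the Voronoi cell has $2(2^n-1)$ facets.*

Proof. Each coset of $L$ in $\frac12L$ contains a vector $y$ with $a(y)\le0$, and $a(y)\ne0$ by assumption. By 1.1 all vectors of this coset other than $\pm y$ have $a>0$. Now multiply by 2 and use 0.2. Q.E.D.

## Chapter 2. Lattices with a frame.

In this chapter we prove Theorem A. If $\mu\le1$ then condition (2) implies condition (1) by 1.3. Condition (1) says that $\frac12L$ has a unit vector, so by 1.2 it implies $\mu\ge1$. In view of 0.1, it remains to show that a lattice with a frame, with $\mu=1$ and with $n\le24$, is one of the five listed.

**Notation.** We assume that $\mu=1$, and use a frame $\pm e_1,\dots,\pm e_n$ as coordinates. Then $L$ contains $D_n$. We have $n\ge2$, since $\sqrt2\,\mathbf Z$ has no vector of norm 4.

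If $L$ has a sublattice of covering radius 1 then $L$ is equal to it, because $L$ has no nonzero vector of norm at most 1. So $L=D_n$ for $n\le4$. We therefore assume that $n\ge5$, and put
$$d=n-3,\qquad s=(e_1+e_2+e_3)/2.$$
We write $V$ for the $d$-dimensional space spanned by $e_4,\dots,e_n$.

### 2.1 Some vectors of norm 5/4.

The norm 4 vectors of $D_n$ give further frames, and these give many minimal vectors of $L$.

Choose $t$ with $4\le t\le n$ and a sign $\epsilon$, and put $f=s+\epsilon e_t/2$. This is a unit vector of $\frac12L$, so by 1.2 the unit vectors of $f+L$ form a frame. This frame contains
$$f,\quad f-e_1-e_2,\quad f-e_1-e_3,\quad f-e_2-e_3,$$
which span the same space as $e_1,e_2,e_3,e_t$. Apart from these and their negatives, it has $2(d-1)$ vectors $y$. They are the vectors of an orthonormal basis of $V\cap e_t^\perp$ together with their negatives.

For each of the $4d(d-1)$ triples $(t,\epsilon,y)$ we put
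$$r=\epsilon e_t/2+y.$$
Then $r$ is in $V$, $r^2=5/4$, and $s+r=f+y$ is in $L$. Different triples may give the same $r$. We write $r_j$ for $(r,e_j)$.

**Lemma 2.1.1.**

1. *$|r_j|\le1/2$ for all $j$. In particular $d\ge5$.*
2. *If $r$ and $r'$ come from triples and $r\ne r'$, then $-3\le4(r,r')\le1$.*

Proof. For $j\ge4$ the vectors $s+r-e_1\mp e_j$ are nonzero vectors of $L$ of norms $3\mp2r_j$. This gives $|r_j|\le1/2$, and hence $5/4=r^2\le d/4$.

The vectors $r-r'$ and
$$r+r'+e_3=(s+r)+(s+r')-(e_1+e_2)$$
are nonzero vectors of $L$. Their norms are $5/2-2(r,r')$ and $7/2+2(r,r')$, and this gives (2). Q.E.D.

### 2.2 An inequality.

By 2.1.1 distinct vectors $r$ cannot be close together. We show that for $n\le24$ there is room for them only if each comes from five different triples.

**Notation.** The vectors $r$ and $r'$ come from two triples chosen uniformly and independently, and $\mathbf E$ denotes expectation. We put
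$$Y=4(r,r'),\qquad b=16\,\mathbf E\sum_jr_j^4.$$
By 2.1.1 we have $r_j^4\le r_j^2/4$. Hence $b\le5$, with equality if and only if all coordinates of all the vectors $r$ are $0$ or $\pm1/2$. We put $\kappa=5-b\ge0$.

**Theorem 2.2.1.** *We have*
$$3(n-8)(24-n)+\kappa\bigl(448-10n+(n-1)\kappa\bigr)\le0.$$

Proof. *Step 1: the probability that $r=r'$.* A triple giving a specified vector $r$ is determined by its first entry $t$, and this entry must satisfy $|r_t|=1/2$. So at most $16\sum_jr_j^4$ triples give $r$. Hence the probability that $r'=r$ is at most $b/(4d(d-1))$.

*Step 2: the first three moments.* For every $k$ we have
$$\mathbf E\,(r,r')^k=\|\mathbf E\,r^{\otimes k}\|^2\ge0.$$
For fixed $t$ and $\epsilon$ the mean of $y$ is 0. So $\mathbf E\,r=0$, and the mean of $r\otimes r$ for fixed $t$ is
$$\tfrac14\,e_t\otimes e_t+\tfrac1{d-1}(I-e_t\otimes e_t),\qquad\text{where } I=\sum_{j\ge4}e_j\otimes e_j.$$
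Averaging over $t$ gives $\mathbf E\,r\otimes r=5I/(4d)$. Therefore
$$\mathbf EY=0,\qquad \mathbf EY^2=25/d,\qquad \mathbf EY^3\ge0.$$

*Step 3: the fourth moment.* In $V^{\otimes4}$ put $T=16\,\mathbf E\,r^{\otimes4}$ and $H=\sum_{j\ge4}e_j^{\otimes4}$. Let $U$ be the tensor with components
$$(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/3.$$
Then
$$(T,U)=25,\quad (T,H)=b,\quad (U,U)=d(d+2)/3,\quad (U,H)=(H,H)=d.$$
The tensor $H-3U/(d+2)$ is orthogonal to $U$ and has norm $d(d-1)/(d+2)$. Projecting $T$ onto these two orthogonal tensors gives
$$\mathbf EY^4=(T,T)\ge\frac{1875}{d(d+2)}+\Bigl(b-\frac{75}{d+2}\Bigr)^2\frac{d+2}{d(d-1)}=\frac{(d+2)b^2-150b+1875}{d(d-1)}.$$

*Step 4.* Put
$$p(Y)=(Y+3)(Y+1)^2(Y-1)=Y^4+4Y^3+2Y^2-4Y-3.$$
If $r\ne r'$ then $p(Y)\le0$ by 2.1.1. If $r=r'$ then $p(Y)=p(5)=1152$. So by step 1,
$$\mathbf E\,p(Y)\le\frac{288b}{d(d-1)}.$$
Steps 2 and 3 give a lower bound for $\mathbf E\,p(Y)$. Comparing the two bounds and multiplying by $d(d-1)$ gives
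$$(d+2)b^2-438b+1875+50(d-1)-3d(d-1)\le0.$$
With $b=5-\kappa$ the left hand side is
$$3(d-5)(21-d)+\kappa\bigl(418-10d+(d+2)\kappa\bigr).$$
The theorem follows on putting $d=n-3$. Q.E.D.

We call a set of 8 coordinates an *octad* if $L$ has a vector with entries $\pm1/2$ on this set and 0 elsewhere.

**Corollary 2.2.2.** *If $n\le24$ then $n$ is 8 or 24, and any 5 coordinates are contained in an octad.*

Proof. By 2.1.1 we have $n\ge8$, so both terms in 2.2.1 are nonnegative. Hence $n$ is 8 or 24 and $\kappa=0$. Each vector $s+r$ therefore has entries $0$ or $\pm1/2$, and as it has norm 2 its support is an octad.

We can renumber the coordinates before constructing the vectors $r$, so it is enough to consider the coordinates $1,\dots,5$. Take $t=4$. The vectors $y$ span $V\cap e_4^\perp$, so one of them has $(y,e_5)\ne0$. The support of the corresponding vector $s+r$ contains $1,\dots,5$. Q.E.D.

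**Example.** For $E_8$ there are 16 distinct vectors $r$. When $r$ is fixed, $Y$ takes the values $5$, $1$ and $-3$ on 1, 10 and 5 of them. So $\mathbf EY^3=0$ and $\mathbf EY^4=65$, and every inequality in the proof of 2.2.1 is an equality.

### 2.3 Dimensions 8 and 24.

We finish the proof of Theorem A by identifying $L$ in these two dimensions.

**Theorem 2.3.1.** *If $n=8$ then $L\cong E_8$. If $n=24$ then $L\cong\Lambda/\sqrt2$.*

Proof. If $n=8$ then $L$ contains $D_8$ and a vector with all entries $\pm1/2$. These generate a copy of $E_8$. It has covering radius 1, so it is the whole of $L$.

Now let $n=24$. Put $M=L\cap\frac12\mathbf Z^{24}$, and let $C$ be the image of $M$ in $\frac12\mathbf Z^{24}/\mathbf Z^{24}=\mathbf F_2^{24}$. Then $C$ is a linear code containing the octads.

By 2.2.2, any word of weight at least 5 has its weight reduced by adding a suitable octad. So every coset of $C$ contains a word of weight at most 4. The octads through a given word of weight 4 cover the other 20 coordinates, so there are at least 5 of them. A coset containing a word of weight 4 therefore contains at least 6 such words. Hence the number of cosets of $C$ is at most
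$$1+24+\binom{24}2+\binom{24}3+\frac16\binom{24}4=2^{12},$$
and so $|C|\ge2^{12}$. As $D_{24}$ has covolume 2, the covolume of $M$ is at most $2^{-11}$.

The point $(1/4,\dots,1/4)$ is at distance $\sqrt{3/2}$ from $\frac12\mathbf Z^{24}$, while $\mu=1$. So $L$ is strictly larger than $M$, and its covolume is at most $2^{-12}$. The lattice $\sqrt2L$ thus has minimum norm 4 and covolume at most 1. By 0.3 it is isometric to $\Lambda$. Q.E.D.

Theorem A settles the problem for lattices with suitable symmetries.

**Corollary 2.3.2.** *Suppose that a 24-dimensional lattice $L$ has a 2-group of isometries with no invariant line, for example the group generated by an isometry of square $-1$. Then $\gamma(L)>\sqrt2$ unless $L$ is similar to $\Lambda$.*

Proof. The 2-group fixes some nonzero class of $L/2L$. If this class had only two shortest vectors, they would span an invariant line. So by 0.2 this class gives no facet of the Voronoi cell, and condition (2) of Theorem A holds. Q.E.D.

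## Chapter 3. Lattices without a frame.

In this chapter we prove Theorem B. In place of a unit vector of $\frac12L$ we use the vector whose norm is closest to 1.

**Notation.** We take $n\ge4$ and put $m=n-1$. There is nothing to prove if $\mu\ge1$, so we assume that $\mu^2=1-\eta$ with $\eta>0$. Let $g$ be the least value of $|a(y)|$ for $y$ in $\frac12L$. Then $g>0$ by 1.2. Halving a minimal vector shows that $g\le1/2$.

### 3.1 A substitute for a frame.

**Lemma 3.1.1.** *There are linearly independent vectors $y_0,y_1,\dots,y_m$ in one coset of $L$ in $\frac12L$, and a vector $z$, such that $a(y_0)=-g$ and*
$$z^2\le g-\eta,\qquad a(y_i)\ge g,\qquad 2(y_i,z)=a(y_i)+g\qquad(1\le i\le m).$$

Proof. Suppose that $a(y)=g$. As $\mu<1$, the coset $y+L$ contains a vector $y'$ with $a(y')<0$. By 1.1 we have $a(y')\ge-g$, so $a(y')=-g$. Hence in all cases there is a vector $y_0$ with $a(y_0)=-g$. By 1.1 every vector $y\ne\pm y_0$ of $y_0+L$ has $a(y)\ge g$.

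Let $P$ be the set of points $z$ for which $y_0$ and $-y_0$ are both nearest points of $y_0+L$. It is the subset of $y_0^\perp$ defined by
$$2(y,z)\le a(y)+g\qquad(y\in y_0+L,\ y\ne\pm y_0).$$
It contains 0, and its points satisfy $z^2+1-g=(z-y_0)^2\le1-\eta$. So $P$ is a nonempty bounded polytope. Let $z$ be one of its vertices. Then equality holds at $z$ for $m$ vectors $y_1,\dots,y_m$ whose projections into $y_0^\perp$ are linearly independent. Q.E.D.

Write the mean of $a(y_1),\dots,a(y_m)$ as $g+2x$, so that $x\ge0$. Let $\tau$ be the mean of $(y_i,y_j)$ over $1\le i<j\le m$. Lemma 1.1 gives only $\tau\le g+2x$. The minimality of $g$ gives a better bound when $x$ is small.

**Lemma 3.1.2.** $\tau\le g/3+3x$.

Proof. Choose distinct $i,j,k\ge1$ and a sign $\epsilon$. The three vectors
$$\tfrac12(\epsilon y_0-y_i+y_j+y_k),\quad \tfrac12(\epsilon y_0+y_i-y_j+y_k),\quad \tfrac12(\epsilon y_0+y_i+y_j-y_k)$$
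lie in $\frac12L$ and are congruent mod $L$. No two of them are equal or opposite.

By 1.1, any two of their three values of $a$ have nonnegative sum. The largest value is therefore nonnegative, so it is at least $g$. Hence the sum of all three values is at least $g$. Expanding this sum and averaging over $\epsilon$ gives
$$\tfrac34\bigl(a(y_i)+a(y_j)+a(y_k)-g\bigr)-\tfrac12\bigl((y_i,y_j)+(y_i,y_k)+(y_j,y_k)\bigr)\ge g.$$
Averaging over $i,j,k$ gives $\frac34(2g+6x)-\frac32\tau\ge g$, which is the stated inequality. Q.E.D.

### 3.2 The lower bound.

Put $\alpha=2(m-1)/3$ and $\beta=m-\alpha=(m+2)/3$. Since $\gamma(L)^2=2-2\eta$, Theorem B follows from the next statement.

**Theorem 3.2.1.** *We have $\eta\le\eta_0$, where $\eta_0=(\sqrt m+\sqrt\alpha)^{-2}$.*

Proof. Put $v=y_1+\dots+y_m$ and $Q=1+\beta g+(3m-1)x$. By 3.1.1 we have $(v,z)=m(g+x)$. By 3.1.2,
$$v^2=m\bigl(1+g+2x+(m-1)\tau\bigr)\le mQ.$$
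The Cauchy–Schwarz inequality now gives
$$m(g+x)^2\le(g-\eta)Q.$$
It is therefore enough to show that $m(g+x)^2\ge(g-\eta_0)Q$.

Put $g_0=\sqrt{\eta_0/\alpha}$. We have $1-\beta\eta_0=2\sqrt{\alpha\eta_0}$, and so
$$m(g+x)^2-(g-\eta_0)Q=\alpha(g-g_0)^2+mx^2+x\bigl((3m-1)\eta_0-(m-1)g\bigr).$$
The inequality $(3m-1)\eta_0\ge(m-1)g_0$ is equivalent to $2m\sqrt\alpha\ge(m-1)\sqrt m$. This in turn is equivalent to $4\alpha m\ge(m-1)^2$, which is true. As $x\ge0$, the expression above is therefore at least
$$\alpha(g-g_0)^2-(m-1)(g-g_0)x+mx^2.$$
This is nonnegative, again because $4\alpha m\ge(m-1)^2$. Q.E.D.

**Example.** For $n=24$ we have $1/\eta_0=(\sqrt{23}+\sqrt{44/3})^2>74.39$, so $\gamma(L)>1.4046$. For $n=8$ we get $\gamma(L)>1.381$, where Ryshkov's bound is $4/3$.

### 3.3 What remains.

Theorems A and B and Lemma 1.3 together restrict any lattice that matches or beats the Leech lattice.

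**Corollary 3.3.1.** *Let $L$ be a lattice in $\mathbf R^{24}$ with minimum norm 4 and covering radius at most $\sqrt2$. Then either $L\cong\Lambda$, or all of the following hold.*

1. *$L$ has no vector of norm 8.*
2. *$L$ has exactly $2^{25}-2$ nonzero vectors of norm less than 8.*
3. *The covering radius of $L$ is greater than $1.4046$.*

We expect that the second alternative never occurs, but have not proved this. A proof would have to treat dimensions 8 and 24 differently, since $E_8$ is now known not to minimize $\gamma$ among 8-dimensional lattices (see the work reported in [A-D]). In particular the hypothesis of Theorem A cannot be dropped in every dimension.

## References.

[A-D] S. Ahrend, M. Dutour Sikirić. New best-known coverings, packing-coverings and quantizers in low dimensions. arXiv:2609.30513.

[A-S] S. Ahrend, A. Schürmann. The optimal lattice packing-covering in dimension six. arXiv:2612.04192.

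[B] R. E. Borcherds. The Leech lattice and other lattices. Ph.D. thesis, Cambridge, 1984. arXiv:math/9911195.

[C] J. H. Conway. A characterisation of Leech's lattice. Invent. Math. 7 (1969), 137–142.

[C-F-R] H. S. M. Coxeter, L. Few, C. A. Rogers. Covering space with equal spheres. Mathematika 6 (1959), 147–157.

[C-K] H. Cohn, A. Kumar. Optimality and uniqueness of the Leech lattice among lattices. Ann. of Math. 170 (2009), 1003–1050.

[C-P-S] J. H. Conway, R. A. Parker, N. J. A. Sloane. The covering radius of the Leech lattice. Proc. Roy. Soc. London Ser. A 380 (1982), 261–290.

[C-S] J. H. Conway, N. J. A. Sloane. Sphere packings, lattices and groups. Third edition. Springer, New York, 1999.

[D-G-S] P. Delsarte, J. M. Goethals, J. J. Seidel. Spherical codes and designs. Geom. Dedicata 6 (1977), 363–388.

[R] S. S. Ryshkov. Density of an $(r,R)$-system. Math. Notes 16 (1974), 855–858.

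[S-V] A. Schürmann, F. Vallentin. Local covering optimality of lattices: Leech lattice versus root lattice $E_8$, arXiv:math/0405441; and Methods in the local theory of packing and covering lattices, arXiv:math/0412320, Example 5.15.

[Z] C. Zong. From deep holes to free planes. Bull. Amer. Math. Soc. 39 (2002), 533–555.
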